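\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\DR}{\operatorname{DR}}
\newcommand{\aDR}{\operatorname{DR}^{-1}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Filtered perverse complexes and Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bressler, Saito and Youssin
that a weakly filtered perverse complex on a complex manifold corresponds
to a single filtered $\cD$-module. As in the original statement, nothing is
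assumed to be coherent.

The proof treats the graded de Rham complex as an iterated mapping cone and
removes the cones one at a time by the graded Nakayama lemma. It does not use
the equivalence of filtered derived categories or local cohomology of
filtered $\cD$-modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$L^2$ complexes and Hodge modules}

J.~Cheeger, M.~Goresky and R.~MacPherson \cite{CGM} proposed to obtain a Hodge
structure on the intersection cohomology of a singular projective variety from
square-integrable forms. M.~Saito \cite{S1} later obtained one from filtered
$\cD$-modules.

To compare the two constructions at the level of sheaves, one regards the $L^2$
complex as a filtered differential complex $(\cM^\bullet,F_\bullet)$ and
applies Saito's functor $\aDR$ to it. The outcome is a complex of filtered
$\cD$-modules with no evident finiteness properties, and the first question is
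whether it reduces to one module.

\subsection{The theorem of Bressler---Saito---Youssin}
\label{subsec:old}

P.~Bressler, M.~Saito and B.~Youssin found a sufficient condition, which they
called {\em weak filtered perversity}. Their main theorem (\cite{BSY},
Theorem~4.1.1) says that under this condition
$\Gr^F_\bullet\aDR(\cM^\bullet,F_\bullet)$ has cohomology only in degree zero.
Theirs is the only proof that we know of.

The difficulty lies in negative degrees. There the hypothesis concerns the
local cohomology of the {\em de Rham complex\/} of a complex of filtered
$\cD_Y$-modules, where $Y$ is a slice transversal to a stratum, and one has to
get back to the $\cD_Y$-modules themselves. In \cite{BSY} this is done by
inverting the de Rham functor, which takes three ingredients:
\begin{itemize}
\item[(a)] a local cohomology functor ${\mathbf R}i^!$ with values in complexes
of filtered $\cD$-modules, together with its commutation with $\Gr^F$
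and $\DR$;
\item[(b)] Saito's isomorphism $\aDR\circ\DR\cong\operatorname{id}$ in the
filtered derived category;
\item[(c)] the filtered left exactness of $\aDR$.
\end{itemize}
Positive degrees are handled by the filtered right exactness of $\aDR$. Both
exactness properties are left to the reader (\cite{BSY}, Remark~2.6.3).

\subsection{The present proof}

We prove the same theorem (see Theorem~\ref{thm:main}) without inverting the de
Rham functor. In coordinates, $\Gr^F_\bullet\DR M^\bullet$ is built from
$\Gr^F_\bullet M^\bullet$ by taking successively the cones of the symbols
$\xi_1,\dots,\xi_n$. If a cohomology group of one such cone vanishes, then the
symbol acts surjectively on the same cohomology group of the preceding complex.
But an operator of degree one cannot be surjective on a nonzero graded space
which has a lowest degree.

This is Lemma~\ref{lem:cones}. It uses only three terms of a long exact
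sequence of ordinary sheaf cohomology, so it applies equally to stalks and to
local cohomology, and to each cohomological degree separately. It replaces all
of (a), (b) and (c), as well as the right exactness. Apart from it we need only
the definitions, written out as Koszul complexes; no result of \cite{BSY} or
\cite{S1} is assumed.

\subsection{Earlier work}

The remaining step of the proof, in which one takes a largest stratum where the
conclusion fails and passes to a slice, is that of \cite{BSY}. So is the
formula \eqref{eqn:restr} on which this step relies.

Combining mapping cones with Nakayama's lemma is the classical way to prove the
rigidity of Koszul homology; see M.~Auslander and D.~Buchsbaum \cite{AB} and
J.-P.~Serre \cite{Se}, Ch.~IV. Our contribution is the observation that this
argument, run on local cohomology, makes (a)--(c) unnecessary.

There are related statements for coherent objects. C.~Schnell \cite{Sch} treats
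the graded de Rham complex by means of the BGG correspondence and bounds the
amplitude of the inverse functor. A.~Burke (\cite{B}, Lemma~6.1) compares the
cohomology sheaves of $\Gr^F_p\DR M^\bullet$ and $\Gr^F_pM^\bullet$ in a range
$j\ge c$, for complexes of mixed Hodge modules, using a spectral sequence and
induction on $p$. The essential case for us is that of local cohomology in the
opposite range.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} describes in coordinates the three functors which
occur in the theorem, and Section~\ref{sec:perv} recalls its hypothesis.

The proof is in Section~\ref{sec:proof}.

Section~\ref{sec:remarks}, which the proof does not use, comments on our
boundedness conventions.

\section{Filtered $\cD$-modules and Koszul complexes}
\label{sec:prelim}

In this section we recall the definitions of \cite{S1} and \cite{BSY} and
express them in local coordinates.

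\subsection{Notation and conventions}
\label{subsec:notation}

Let $X$ be a complex manifold of dimension $n$. We work with right modules over
the sheaf $\cD_X$ of differential operators, which is filtered by order. Given
local coordinates, we write $\partial_1,\dots,\partial_n$ for the coordinate
vector fields and $\xi_1,\dots,\xi_n\in\Gr^F_1\cD_X$ for their symbols.

Filtrations are increasing and exhaustive, and locally $F_p=0$ for $p\ll0$.
This is part of the formalism of \cite{S1}, \S\S2.1--2.2, in which \cite{BSY}
is set; see also \cite{SS}, 2.3. Complexes are bounded, as they are in the
definition of restriction in \cite{BSY}, \S2.6; the unbounded case is covered
in \S\ref{subsec:unbounded}.

If $K$ is a complex of sheaves, $H^jK$ is its cohomology sheaf and
$H^j_{\{x\}}K$ is its hypercohomology with support in the point $x$. The latter
depends only on the restriction of $K$ to a neighborhood of $x$.

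\subsection{Koszul complexes}

Let $a_1,\dots,a_m$ be commuting endomorphisms of a complex $K$. The Koszul
complex
\[
\Kos(a_1,\dots,a_m;K)=K\otimes_\bbC{\textstyle\bigwedge^{-\bullet}}\bbC^m
\]
is $K$ if $m=0$, and is the mapping cone of $a_m$ acting on
$\Kos(a_1,\dots,a_{m-1};K)$ if $m>0$. When $K=\bigoplus_pK_p$ is graded and
the $a_l$ have degree one, we give $K_{p-k}\otimes\bigwedge^k\bbC^m$ the
degree $p$.

We use one standard fact: if $a_1,\dots,a_m$ is a regular sequence on a module
$L$, then $\Kos(a_1,\dots,a_m;L)$ is a resolution of $L/\sum a_lL$. (The cone
of an injective map is quasi-isomorphic to its cokernel; apply this $m$ times.)

\subsection{The functor $\DR_X$}

The de Rham complex of a complex $(M^\bullet,F_\bullet)$ of filtered
$\cD_X$-modules is $M^\bullet\otimes_{\cO_X}\bigwedge^{-\bullet}\Theta_X$,
where $\Theta_X$ is the tangent sheaf; its subcomplex $F_p$ consists of the
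sheaves $F_{p-k}M^i\otimes\bigwedge^k\Theta_X$. In the commuting frame
$\partial_1,\dots,\partial_n$ it is
$\Kos(\partial_1,\dots,\partial_n;M^\bullet)$. Thus
\begin{equation}
\label{eqn:dr}
\Gr^F_\bullet\DR_XM^\bullet=\Kos(\xi_1,\dots,\xi_n;\Gr^F_\bullet M^\bullet)\ .
\end{equation}

\subsection{The functor $\aDR_X$}

Let $\cM^\bullet$ be a complex whose terms are filtered $\cO_X$-modules and
whose differentials are differential operators. The sheaves
\[
M^i=\cM^i\otimes_{\cO_X}\cD_X\ ,\qquad
F_pM^i=\sum_kF_{p-k}\cM^i\otimes F_k\cD_X\ ,
\]
of differential operators $\cO_X\to\cM^i$ form a complex of $\cD_X$-modules
under composition with the differential of $\cM^\bullet$. If the $F_pM^\bullet$
are subcomplexes, $(\cM^\bullet,F_\bullet)$ is called a {\em filtered
differential complex}, and $(M^\bullet,F_\bullet)$ is denoted by
$\aDR_X(\cM^\bullet,F_\bullet)$.

In coordinates
$F_pM^i=\bigoplus_\alpha F_{p-|\alpha|}\cM^i\otimes\partial^\alpha$, so
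\[
\Gr^F_\bullet M^i=(\Gr^F_\bullet\cM^i)[\xi_1,\dots,\xi_n]\ .
\]
Evaluating operators on the function $1$ gives a filtered map of complexes
$M^\bullet\to\cM^\bullet$, and on $\Gr^F_\bullet$ this map sets all $\xi_l$
equal to zero. The variables are a regular sequence on a module of polynomials,
so \eqref{eqn:dr} yields a quasi-isomorphism
\begin{equation}
\label{eqn:adr}
\Gr^F_p\DR_XM^\bullet\longrightarrow\Gr^F_p\cM^\bullet\ .
\end{equation}

\subsection{Restriction to a submanifold}

Let $Y\subset X$ be a submanifold of codimension $d$ and let $\omega_{Y/X}$ be
the determinant of its normal bundle. The restriction to $Y$ of a complex
$(M^\bullet,F_\bullet)$ of filtered $\cD_X$-modules is the complex of filtered
$\cD_Y$-modules
\[
(M^\bullet_Y,F_\bullet)=
(M^\bullet,F_\bullet)\otimes^\bbL_{\cD_X}(\cD_{X\leftarrow Y},F_\bullet)\ ,
\]
where $F_p\cD_{X\leftarrow Y}=F_{p-d}\cD_X\otimes_{\cO_X}\omega_{Y/X}$.

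Choose coordinates of which the first $d$, say $t=(t_1,\dots,t_d)$, define $Y$.
They trivialize $\omega_{Y/X}$ and identify $\cD_{X\leftarrow Y}$ with
$\cD_X/\sum\cD_Xt_l$, on which $\cD_Y$ acts by right multiplication by
operators in the remaining coordinates. These operators commute with the $t_l$,
and each $F_p\cD_X$ is a free right $\cO_X$-module. Hence the Koszul complex of
the right multiplications by the $t_l$ on $\cD_X$, with the filtration shifted
by $d$, is a filtered resolution of $\cD_{X\leftarrow Y}$ by bimodules which
are filtered free over $\cD_X$. Computing with it, we get
\[
\Gr^F_{p+d}M^\bullet_Y=\Kos(t;\Gr^F_pM^\bullet)|_Y\ .
\]

The right-hand side comes from a double complex with $d+1$ columns, each a sum
of copies of $\Gr^F_pM^\bullet$. Put $\cF^j_p=H^j\Gr^F_pM^\bullet$. Taking
cohomology along the columns at a point $y\in Y$ gives the complexes
$\Kos(t;\cF^j_{p,y})$. They compute
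$\Tor_\bullet^{\cO_{X,y}}(\cF^j_{p,y},\cO_{Y,y})$, because $\Kos(t;\cO_{X,y})$
is a free resolution of $\cO_{Y,y}$. If all the higher $\Tor$ groups vanish,
only one column survives, and
\begin{equation}
\label{eqn:restr}
(H^j\Gr^F_{p+d}M^\bullet_Y)_y\cong\cF^j_{p,y}\otimes_{\cO_{X,y}}\cO_{Y,y}\ .
\end{equation}

\section{Weak filtered perversity}
\label{sec:perv}

In this section we restate Definitions 3.1.1 and 3.2.1 of \cite{BSY}.

\subsection{Charts and slices}

\begin{defn}
A {\em stratified chart\/} is an analytically stratified open set $U\subset X$
in which each point $x$, lying on a stratum $S$, is provided with an open
neighborhood $U_x\subset U$ and a holomorphic submersive retraction
$\pi_x:U_x\to U_x\cap S$. We call $Y=\pi_x^{-1}(x)$ the {\em slice\/} at $x$.
\end{defn}

Two features of a chart will matter. First, $Y\cap S=\{x\}$. Second, a small
neighborhood of $x$ meets, besides $S$, only strata of larger dimension.

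\subsection{The four conditions}

Let $(\cM^\bullet,F_\bullet)$ be a filtered differential complex on $X$. Write
$(M^\bullet,F_\bullet)=\aDR_X(\cM^\bullet,F_\bullet)$ and
$\cF^j_p=H^j\Gr^F_pM^\bullet$.

\begin{defn}
\label{def:wfp}
The complex $(\cM^\bullet,F_\bullet)$ is {\em weakly filtered perverse\/} if
there is a covering of $X$ by stratified charts such that the following hold
for each point $x$ of each chart, with slice $Y$, and for each integer $p$:
\begin{itemize}
\item[(i)] $\Tor_i^{\cO_{X,y}}(\cF^j_{p,y},\cO_{Y,y})=0$ for $i>0$, $y\in Y$
and every $j$;
\item[(ii)] $\cF^j_{p,x}\otimes_{\cO_{X,x}}\cO_{Y,x}=0$ implies
$\cF^j_{p,x}=0$, for every $j$;
\item[(iii)] $H^j_{\{x\}}\Gr^F_p\DR_YM^\bullet_Y=0$ for $j<0$;
\item[(iv)] $H^j\Gr^F_p\cM^\bullet=0$ for $j>0$.
\end{itemize}
\end{defn}

\section{From filtered perversity to a single $\cD$-module}
\label{sec:proof}

\subsection{Removing the cones}

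\begin{lemma}
\label{lem:cones}
Let $(N^\bullet,F_\bullet)$ be a complex of filtered $\cD_Z$-modules on a
complex manifold $Z$. Fix $x\in Z$ and an integer $j$, and let $T$ be one of
the functors $K\mapsto(H^jK)_x$ and $K\mapsto H^j_{\{x\}}K$.
If $T(\Gr^F_p\DR_ZN^\bullet)=0$ for all $p$, then $T(\Gr^F_pN^\bullet)=0$ for
all $p$.
\end{lemma}

\begin{proof}
Take coordinates at $x$ and put
$K^{(l)}=\Kos(\xi_1,\dots,\xi_l;\Gr^F_\bullet N^\bullet)$. We show by
descending induction on $l$ that $T(K^{(l)}_p)=0$ for all $p$. For $l=\dim Z$
this is the hypothesis, by \eqref{eqn:dr}; for $l=0$ it is the conclusion.

Since $K^{(l)}$ is the cone of $\xi_l$ on $K^{(l-1)}$, the sequence
\[
T(K^{(l-1)}_{p-1})\xrightarrow{\ \xi_l\ }T(K^{(l-1)}_p)\longrightarrow
T(K^{(l)}_p)
\]
is exact. If its last term is zero for all $p$, then each $T(K^{(l-1)}_p)$ is a
quotient of $T(K^{(l-1)}_{p-1})$. These groups are zero for $p\ll0$, when
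$K^{(l-1)}_p$ itself vanishes near $x$. Hence they are all zero.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Bressler---Saito---Youssin]
\label{thm:main}
If $(\cM^\bullet,F_\bullet)$ is a weakly filtered perverse complex and
$(M^\bullet,F_\bullet)=\aDR_X(\cM^\bullet,F_\bullet)$, then
\[
H^j\Gr^F_pM^\bullet=0\qquad\text{for all $p$ and all $j\ne0$.}
\]
In particular, $(M^\bullet,F_\bullet)$ is strict, and in the filtered derived
category it is isomorphic to the module $H^0M^\bullet$ with its induced
filtration.
\end{thm}

\begin{proof}
{\em Positive degrees.} For $j>0$, condition (iv) and \eqref{eqn:adr} give
$H^j\Gr^F_p\DR_XM^\bullet=0$ for all $p$. Lemma~\ref{lem:cones}, applied to
stalks on $X$, gives $\cF^j_p=0$.

{\em Negative degrees.} Fix one of the charts, and let $\Sigma$ be the set of
its points at which some $\cF^j_p$ with $j<0$ has a nonzero stalk. Suppose that
$\Sigma\ne\emptyset$, and choose $x\in\Sigma$ on a stratum $S$ of the largest
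possible dimension $d$. Near $x$ we have $\Sigma\subset S$, so after shrinking
the slice $Y$ at $x$ we have $\Sigma\cap Y=\{x\}$.

Let $p$ be any integer and put $L=\Gr^F_{p+d}M^\bullet_Y$. By (i), formula
\eqref{eqn:restr} applies, and it shows that the truncation $\tau_{<0}L$ is
acyclic outside $x$. Thus $\tau_{<0}L$ is quasi-isomorphic to its stalk at $x$,
regarded as a complex of skyscraper sheaves. For $j<0$ we obtain
\[
\cF^j_{p,x}\otimes_{\cO_{X,x}}\cO_{Y,x}\cong(H^jL)_x
\cong H^j_{\{x\}}\tau_{<0}L\cong H^j_{\{x\}}L\ ,
\]
where the last isomorphism holds because $\tau_{\ge0}L$ has no local cohomology
in negative degrees. The group on the right is zero by (iii) and
Lemma~\ref{lem:cones}, applied to local cohomology on $Y$. By (ii),
$\cF^j_{p,x}=0$ for all $j<0$ and all $p$, contrary to the choice of $x$.

{\em Strictness.} Consider the exact sequences
\[
0\to F_{p-1}M^\bullet\to F_pM^\bullet\to\Gr^F_pM^\bullet\to0\ .
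\]
They now show that $H^0F_{p-1}M^\bullet\to H^0F_pM^\bullet$ is injective and,
by induction starting locally from $p\ll0$, that $H^jF_pM^\bullet=0$ for
$j\ne0$. Passing to the union over $p$, we find that $H^jM^\bullet=0$ for
$j\ne0$ and that all the maps $H^jF_pM^\bullet\to H^jM^\bullet$ are injective,
which is strictness. It follows that the arrows
$M^\bullet\leftarrow\tau_{\le0}M^\bullet\to H^0M^\bullet$ are
quasi-isomorphisms on each $F_p$.
\end{proof}

\section{Remarks on the conventions}
\label{sec:remarks}

In this section we check that the two conventions of \S\ref{subsec:notation}
cost no generality: the bound on the complexes can be dropped, and without the
bound on the filtrations the theorem is false.

\subsection{Unbounded complexes}
\label{subsec:unbounded}

Suppose that $\cM^\bullet$ is unbounded, the filtration of each term being
locally bounded below. Every sheaf on a real manifold of dimension $r$ has a
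flabby resolution of length at most $r+1$ (\cite{KS}, Proposition~3.2.2). Hence
$H^j_{\{x\}}K$ is defined for unbounded $K$ and, like $H^jK$, depends on only
finitely many terms of $K$. For each fixed $j$, therefore, the two inductions
on $p$ in Section~\ref{sec:proof} still have a starting point. The double
complexes behind \eqref{eqn:adr} and \eqref{eqn:restr} are finite in the Koszul
direction, so these formulas remain valid. The proof is otherwise unchanged.

\subsection{Filtrations without a lower bound}

On $X=\bbC$, with coordinate $z$, consider the two-term complex
\[
\cM^0=\cO_X[u,u^{-1}]\xrightarrow{\ \partial_z+u\ }\cO_X[u,u^{-1}]=\cM^1\ ,
\qquad F_p\cM^i=\bigoplus_{k\le p+i}\cO_Xu^k\ .
\]
The differential of $\Gr^F_\bullet\cM^\bullet$ is multiplication by $u$, which
is bijective, so (iv) holds. The differential of $\Gr^F_\bullet M^\bullet$ is
multiplication by $\xi+u$ on $\cO_X[u,u^{-1},\xi]$, so $\cF^1_p\cong\cO_X$ and
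$\cF^j_p=0$ for $j\ne1$. Take the chart with one stratum, whose slices are
points. Conditions (i) and (ii) hold because the $\cF^j_p$ are free, and (iii)
holds by \eqref{eqn:restr}. Thus all four conditions of
Definition~\ref{def:wfp} are satisfied, although $\cF^1_p\ne0$.

\end{document}
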